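# A short proof of the Aguiar–Sottile structure theorem for the Hopf algebra of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Sottile determined the coproduct, product and antipode of the Malvenuto–Reutenauer Hopf algebra in its monomial basis, and deduced its cofreeness and coradical filtration. We prove these results, with the original structure constants, using nothing about the weak order except its definition. The main simplification is in the antipode formula, where a lattice-theoretic argument is replaced by the expansion of $(1-1)^\ell$. The same computation gives every convolution power of the identity. We also recover the descent map and the crossed product decomposition over the quasi-symmetric functions.

## 1. The theorem

Let $\mathfrak S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. An *inversion* of $w$ is a pair of positions $a<b$ with $w(a)>w(b)$. In the *weak order*, $x\le w$ means that every inversion of $x$ is an inversion of $w$. Write $\operatorname{Des}(w)=\{a:w(a)>w(a+1)\}$. For $A\subseteq[n]$, the *pattern* $w|_A\in\mathfrak S_{|A|}$ is the standardization of the subword of $w$ in positions $A$.

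Let $u_i\in\mathfrak S_{n_i}$ for $1\le i\le k$, and let $n=\sum n_i$. Cut $[n]$ into consecutive intervals $I_1,\dots,I_k$ of sizes $n_1,\dots,n_k$. The permutations
$$u_1\times\cdots\times u_k\qquad\text{and}\qquad u_1\ominus\cdots\ominus u_k$$
both have pattern $u_i$ on $I_i$. In the first, no pair of positions from different intervals is an inversion. In the second, every such pair is. A *shuffle* for these intervals is a permutation $\zeta\in\mathfrak S_n$ that is increasing on each $I_i$.

The Malvenuto–Reutenauer algebra $H$ is the graded connected Hopf algebra over $\mathbb Q$ with basis $\{F_x:x\in\mathfrak S_n,\ n\ge0\}$ and operations
$$F_{u_1}\cdots F_{u_k}=\sum_{\text{shuffles }\zeta}F_{(u_1\times\cdots\times u_k)\zeta^{-1}},\qquad \Delta F_x=\sum_{p=0}^nF_{x|_{\{1,\dots,p\}}}\otimes F_{x|_{\{p+1,\dots,n\}}};$$
see [MR1]. We denote its antipode by $S$. The *monomial basis* is defined by the unitriangular relations
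$$F_x=\sum_{w\ge x}M_w .$$

A *global descent* of $v\in\mathfrak S_n$ is a $p\in[n-1]$ such that $v(a)>v(b)$ whenever $a\le p<b$. Cutting at all global descents gives the unique factorization $v=v_1\ominus\cdots\ominus v_k$ into nonempty permutations without global descents. We call these the *blocks* of $v$. The factorizations of $v$ into two $\ominus$-factors are exactly the ways to cut its list of blocks in two.

For $T\subseteq[n-1]$, cut $[n]$ after each element of $T$, and let $v_T$ be the $\times$-product of the patterns of $v$ on the resulting intervals.

Aguiar and Sottile define two families of numbers.

* For $u\in\mathfrak S_p$, $v\in\mathfrak S_q$ and $w\in\mathfrak S_{p+q}$, the number $\alpha^w_{u,v}$ counts the shuffles $\zeta$ for which $(u,v)$ is a maximal element, in the componentwise order, of
$$\{(u',v')\in\mathfrak S_p\times\mathfrak S_q:(u'\times v')\zeta^{-1}\le w\}.$$
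* For $v,w\in\mathfrak S_n$, let $G$ be the set of global descents of $v$. The number $\kappa(v,w)$ counts the $\zeta\in\mathfrak S_n$ with $\operatorname{Des}(\zeta)\subseteq G$ such that:
  * (i) $v_G\zeta^{-1}\le w$;
  * (ii) if $v\le v'$ and $v'_G\zeta^{-1}\le w$, then $v'=v$;
  * (iii) if $\operatorname{Des}(\zeta)\subseteq R\subseteq G$ and $v_R\zeta^{-1}\le w$, then $R=G$.

**Theorem 1** ([AS, Theorems 3.1, 4.1, 5.5, 6.1 and Corollary 6.3]).

**(a)** *$\Delta M_w=\sum_{w=u\ominus v}M_u\otimes M_v$, where $u$ or $v$ may be empty.*

**(b)** *Graded by the number of blocks, $H$ is a cofree graded coalgebra. The $M_w$ with at most $r$ blocks form a basis of the $r$-th level of its coradical filtration. Those with exactly one block form a basis of its primitive elements.*

**(c)** *$M_uM_v=\sum_w\alpha^w_{u,v}M_w$. In the definition of $\alpha^w_{u,v}$, "maximal" may be replaced by "greatest".*

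**(d)** *If $v$ has $k\ge1$ blocks, then $S(M_v)=(-1)^k\sum_w\kappa(v,w)M_w$.*

For $p,q\ge1$, the cosets $(\mathfrak S_p\times\mathfrak S_q)\zeta^{-1}$ are the vertex sets of the facets of type $(p,q)$ of the permutahedron. So (c), with "greatest", is the facet-counting rule of [AS].

## 2. Previous proofs and what is new

**The original proof.** Aguiar and Sottile begin with seventeen preparatory results on the weak order [AS, §2]. Their product formula uses that the weak order is a lattice and that parabolic cosets are convex sublattices.

Their antipode formula is the hardest part. It also uses the description of joins by transitive closure, and an identity $u_R\vee v_T=(u\vee v)_{R\cap T}$ valid under hypotheses on global descents [AS, Proposition 2.16]. Each term of Takeuchi's expansion of the antipode is counted by its own set of shuffles. These sets are shown to be monotone and compatible with intersections. They are then decomposed into disjoint pieces, and Möbius inversion finishes the proof.

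**Later proofs.** The simplest treatments I know are the following.

* *Coproduct and cofreeness.* Short proofs of (a) are given by Duchamp, Hivert, Novelli and Thibon [DHNT, §6.1] and by Malvenuto and Reutenauer [MR2, §3]. Cofreeness itself, in dual form and through another basis, is due to Poirier and Reutenauer [PR].
* *Product.* The product rule in terms of patterns, which is (3) below, is stated in dual form in [DHNT, §6.1]. It also follows from Foissy's isomorphism between $H$ and a Hopf algebra of plane posets [F].
* *Antipode.* Bergeron, González D'León, Li, Pang and Vargas [BGLPV] obtain general forms of (a), (c) and (d) by axiomatizing the technique of [AS]. Aguiar and Mahajan lift the formulas to Hopf monoids [AM, Chapter 12]. Benedetti and Bergeron [BB] resolve the cancellations in Takeuchi's expansion for a large class of Hopf monoids, using several poset lemmas and sign-reversing involutions.

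**What is new.** The contribution is the proof of (d), and with it a proof of all of Theorem 1 that uses no joins, convexity or Möbius functions. We refine every term of Takeuchi's expansion down to the blocks of $v$. All terms then count subsets of a single set, and these subsets are described by conditions on adjacent parts. In particular, condition (iii), which quantifies over subsets of $G$, becomes $k-1$ local conditions.

To state this precisely, fix $w\in\mathfrak S_n$. Call an ordered set partition $A=(A_1,\dots,A_k)$ of $[n]$ *admissible* if every pair $a<b$ with $a$ in a later part than $b$ is an inversion of $w$. Put
$$\mathcal A_w(u_1,\dots,u_k)=\{A\text{ admissible}: w|_{A_i}=u_i\text{ for all }i\}.$$
Write $B\searrow C$ if $b<c$ and $w(b)>w(c)$ for all $b\in B$ and $c\in C$. This relation is transitive on nonempty sets. The set of *links* of $A$ is
$$L(A)=\{i\in[k-1]:A_i\searrow A_{i+1}\}.$$

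**Theorem 2.** *Let $v\in\mathfrak S_n$ have blocks $v_1,\dots,v_k$, with $k\ge1$, and let $\mathcal A=\mathcal A_w(v_1,\dots,v_k)$. Then*
$$\kappa(v,w)=\#\{A\in\mathcal A:L(A)=\varnothing\}.$$
*For every integer $t$, the coefficient of $M_w$ in the convolution power $\mathrm{id}^{*t}(M_v)$ is*
$$\sum_{A\in\mathcal A}\binom{t+|L(A)|}{k}.$$

The case $t=-1$ is Theorem 1(d). To my knowledge, the formula for general $t$ is new.

I claim no new idea for (a), (b) or the pattern rule (3). Their proofs below condense the known ideas by extracting coefficients. Inclusion–exclusion on adjacent pairs is classical [CSV], and merging and splitting terms of Takeuchi's expansion is the theme of [BS].

## 3. Proof of Theorems 1 and 2

We assume only that $H$ is a graded connected Hopf algebra. Let $\langle w,h\rangle$ be the coefficient of $M_w$ in $h\in H$. Let $\chi(P)$ be $1$ if the statement $P$ is true and $0$ otherwise. By definition,
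$$\langle w,F_x\rangle=\chi(x\le w).$$

The weak order is defined pair by pair. So for any partition of the positions into parts:

> $(\ast)$  $x\le w$ if and only if $x|_B\le w|_B$ for every part $B$, and every inversion of $x$ between different parts is an inversion of $w$.

### Coproduct and cofreeness

Let $u\in\mathfrak S_p$, $v\in\mathfrak S_q$ and $x\in\mathfrak S_{p+q}$. Every pair between $I_1$ and $I_2$ is an inversion of $u\ominus v$. By $(\ast)$, the coefficient of $M_u\otimes M_v$ in $\Delta F_x$ is therefore
$$\chi(x|_{I_1}\le u)\,\chi(x|_{I_2}\le v)=\chi(x\le u\ominus v)=\langle u\ominus v,F_x\rangle .$$
By linearity, the coefficient of $M_u\otimes M_v$ in $\Delta h$ is $\langle u\ominus v,h\rangle$ for every $h$. Taking $h=M_w$ proves (a).

Let $V$ be the span of the $M_w$ with one block. Factoring into blocks gives a linear isomorphism
$$H\longrightarrow\bigoplus_{k\ge0}V^{\otimes k},\qquad M_{v_1\ominus\cdots\ominus v_k}\longmapsto M_{v_1}\otimes\cdots\otimes M_{v_k}.$$
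By (a), it carries $\Delta$ to deconcatenation. So $H$ is the cofree graded coalgebra on $V$.

The $r$-th level of the coradical filtration is the kernel of the map sending a word to the sum of its splittings into $r+1$ nonempty words. Different words have no splitting in common. Hence this kernel is spanned by the words of length at most $r$. The case $r=1$ shows that $V$ is the space of primitive elements. This proves (b).

### Product

Identify a shuffle $\zeta$ with the ordered partition $A$ whose parts are $A_i=\zeta(I_i)$. The permutation $(u_1\times\cdots\times u_k)\zeta^{-1}$ takes the values $I_i$ on $A_i$, with pattern $u_i$. Its inversions between different parts are therefore the pairs $a<b$ with $a$ in a later part than $b$. So $(\ast)$ reads
$$(u_1\times\cdots\times u_k)\zeta^{-1}\le w\iff A\text{ is admissible and }u_i\le w|_{A_i}\text{ for all }i.\tag{1}$$

Summing over $\zeta$ shows that
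$$\langle w,h_1\cdots h_k\rangle=\sum_{\substack{A\text{ admissible}\\ |A_i|=n_i}}\ \prod_{i=1}^k\langle w|_{A_i},h_i\rangle\tag{2}$$
when $h_i=F_{u_i}$. By multilinearity, (2) holds for all $h_i$ of degree $n_i$. In particular,
$$\langle w,M_{u_1}\cdots M_{u_k}\rangle=\#\mathcal A_w(u_1,\dots,u_k).\tag{3}$$

Now fix $\zeta$, and let $X_\zeta$ be the set of tuples satisfying the left side of (1). It is empty if $A$ is not admissible. Otherwise it has the greatest element $(w|_{A_1},\dots,w|_{A_k})$. Thus
$$A\in\mathcal A_w(u_1,\dots,u_k)\iff(u_1,\dots,u_k)\text{ is maximal (equivalently, greatest) in }X_\zeta.\tag{4}$$
For $k=2$, (3) and (4) prove (c).

### Antipode

Let $v$, its blocks $v_1,\dots,v_k$ and $\mathcal A$ be as in Theorem 2. Let $\pi$ be the projection of $H$ onto positive degrees. In the convolution algebra, $\mathrm{id}=1+\pi$, and $\pi^{*m}$ vanishes in degrees below $m$. Hence
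$$S=\mathrm{id}^{*(-1)}=\sum_{m\ge0}(-1)^m\pi^{*m},$$
which is Takeuchi's expansion [T].

For $J\subseteq[k-1]$, let $P_J$ be the product obtained from $M_{v_1}\cdots M_{v_k}$ by joining $v_i$ to $v_{i+1}$ with $\ominus$ for each $i\in J$. For example, if $k=4$ then $P_{\{1,2\}}=M_{v_1\ominus v_2\ominus v_3}M_{v_4}$. By (a),
$$\pi^{*m}(M_v)=\sum_{|J|=k-m}P_J .$$

The key identity is
$$\langle w,P_J\rangle=\#\{A\in\mathcal A:J\subseteq L(A)\}.\tag{5}$$
By (3), the left side counts admissible partitions whose parts have prescribed patterns of the form $v_r\ominus\cdots\ominus v_s$. A set of positions has this pattern exactly when it is the union of a chain $A_r\searrow\cdots\searrow A_s$ with $w|_{A_i}=v_i$. The chain is unique, since its sets run from left to right and have prescribed sizes. Splitting a part into such a chain, or merging the chain back, does not affect admissibility, because every pair that is separated or joined is an inversion of $w$. This bijection proves (5).

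Therefore
$$\langle w,S(M_v)\rangle=\sum_{A\in\mathcal A}\ \sum_{J\subseteq L(A)}(-1)^{k-|J|}=(-1)^k\,\#\{A\in\mathcal A:L(A)=\varnothing\}.\tag{6}$$
In the same way, $\mathrm{id}^{*t}=\sum_m\binom tm\pi^{*m}$ and Vandermonde's identity give
$$\langle w,\mathrm{id}^{*t}(M_v)\rangle=\sum_{A\in\mathcal A}\sum_{m=0}^k\binom tm\binom{|L(A)|}{k-m}=\sum_{A\in\mathcal A}\binom{t+|L(A)|}{k}.$$

### The count in (6) is $\kappa(v,w)$

Let $I_1,\dots,I_k$ be the intervals occupied by the blocks of $v$. Then $G=\{g_1,\dots,g_{k-1}\}$ with $g_i=\max I_i$, and $\operatorname{Des}(\zeta)\subseteq G$ says that $\zeta$ is a shuffle.

By $(\ast)$, the permutations $v'\ge v$ are exactly the $v'_1\ominus\cdots\ominus v'_k$ with $v'_i\ge v_i$ for all $i$. For these, $v'_G=v'_1\times\cdots\times v'_k$. By (4), conditions (i) and (ii) together say that $A\in\mathcal A$. For such an $A$, we check that (iii) fails exactly when $A$ has a link.

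Suppose $i\in L(A)$, and put $R=G\setminus\{g_i\}$. Since $A_i$ lies to the left of $A_{i+1}$, we have $\operatorname{Des}(\zeta)\subseteq R$. Merging these two parts gives an admissible partition with pattern $v_i\ominus v_{i+1}$ on the merged part. By (1), $v_R\zeta^{-1}\le w$, so (iii) fails.

Conversely, suppose $R$ violates (iii), and choose $g_i\in G\setminus R$. On $I_i\cup I_{i+1}$, the permutation $\zeta$ is increasing and $v_R$ has pattern $v_i\ominus v_{i+1}$. So all $a\in A_i$ and $b\in A_{i+1}$ satisfy $a<b$ and form an inversion of $v_R\zeta^{-1}$, hence of $w$. Thus $i\in L(A)$.

This proves (d) and completes the proof of Theorems 1 and 2. ∎

**Example.** Let $v=3412=12\ominus12$.

* For $w=3412$, the set $\mathcal A$ consists of $(\{1,2\},\{3,4\})$ and $(\{3,4\},\{1,2\})$. Only the first has a link, so $\kappa(v,w)=1$.
* For $w=1324$, it consists of $(\{1,2\},\{3,4\})$ and $(\{1,3\},\{2,4\})$. Neither has a link, so $\kappa(v,w)=2$.

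Both values agree with the expansion of $S(M_{3412})$ in [AS, §5].

## 4. The companion results

For completeness, we derive the other structural formulas of [AS]. Nothing here is needed for Theorem 1.

**The antipode in the basis $F$** [AS, Theorem 5.4]. As in [AS], Takeuchi's expansion gives, for $v\in\mathfrak S_n$ with $n\ge1$,
$$S(F_v)=\sum_{T\subseteq[n-1]}(-1)^{|T|+1}\sum_{\operatorname{Des}(\zeta)\subseteq T}F_{v_T\zeta^{-1}}.$$
So the coefficient of $F_w$ is the sum of $(-1)^{|T|+1}$ over all $T$ with $\operatorname{Des}(w^{-1}v_T)\subseteq T$.

**The descent map** [AS, Theorem 7.3]. The Hopf algebra $\mathrm{QSym}$ has, in degree $n$, the monomial basis $\mathsf M_T$ indexed by $T\subseteq[n-1]$, or equivalently by the composition of $n$ cut out by $T$. Its coproduct deconcatenates compositions. By [MR1], the map
$$D:H\to\mathrm{QSym},\qquad D(F_x)=\sum_{T\supseteq\operatorname{Des}(x)}\mathsf M_T,$$
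is a morphism of Hopf algebras.

Let $z_T$ be the $\ominus$-product of identity permutations on the intervals cut out by $T$. Call such permutations *closed*. By $(\ast)$,
$$x\le z_T\iff\operatorname{Des}(x)\subseteq T.\tag{7}$$
Hence $D(h)=\sum_T\langle z_T,h\rangle\mathsf M_T$ for $h=F_x$, and so for all $h$ of degree $n$. Thus $D(M_{z_T})=\mathsf M_T$, and $D(M_w)=0$ if $w$ is not closed.

**The cube rule** [AS, Theorem 7.6]. The coefficient of $\mathsf M_R$ in $\mathsf M_T\mathsf M_U$ is the number of shuffles $\zeta$ for which $(T,U)$ is the greatest pair $(T',U')$ satisfying
$$\operatorname{Des}\big((z_{T'}\times z_{U'})\zeta^{-1}\big)\subseteq R .$$

Indeed, by (3) and the formula for $D$, the coefficient is $\#\mathcal A_{z_R}(z_T,z_U)$. Patterns of closed permutations are closed, so we may write $z_R|_{A_1}=z_{T_0}$ and $z_R|_{A_2}=z_{U_0}$. By (7) and (1), the displayed inclusion holds exactly when $A$ is admissible for $z_R$, $T'\subseteq T_0$ and $U'\subseteq U_0$. So $(T,U)$ is greatest exactly when $A\in\mathcal A_{z_R}(z_T,z_U)$.

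**The Hopf kernel** [AS, Theorem 8.2]. The map $\rho=(\mathrm{id}\otimes D)\Delta$ is an algebra morphism. The left Hopf kernel of $D$ is the subalgebra $K=\{h:\rho(h)=h\otimes1\}$. By (a),
$$\rho(M_w)-M_w\otimes1=\sum_{\substack{w=u\ominus z\\ z\text{ closed and nonempty}}}M_u\otimes D(M_z).$$
Different $w$ contribute disjoint sets of basis tensors. The sum is nonempty exactly when $w$ ends in $12\cdots j$ for some $j\ge1$. So the remaining $M_w$ form a basis of $K$, and $\dim K_n=n!-\sum_{i=0}^{n-1}i!$.

**The crossed product** [AS, §8]. By (a), the map $Z:\mathsf M_T\mapsto M_{z_T}$ is a coalgebra morphism, and $DZ=\mathrm{id}$. The decomposition $H\cong K\#_\sigma\mathrm{QSym}$ now follows from the standard argument of Blattner, Cohen and Montgomery [BCM], which we recall in Sweedler notation.

Put $E(h)=h_{(1)}\,SZD(h_{(2)})$. Then $E(h)\in K$, because
$$\rho(E(h))=h_{(1)}\,SZD(h_{(4)})\otimes D(h_{(2)})\,SD(h_{(3)})=E(h)\otimes1 .$$
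Also $E(h_{(1)})\,ZD(h_{(2)})=h$. For $c\in K$ and $f\in\mathrm{QSym}$, we have $\rho(cZ(f))=cZ(f_{(1)})\otimes f_{(2)}$, and so $E(cZ(f))=\varepsilon(f)c$. Hence
$$c\otimes f\mapsto cZ(f)\qquad\text{and}\qquad h\mapsto E(h_{(1)})\otimes D(h_{(2)})$$
are inverse bijections between $K\otimes\mathrm{QSym}$ and $H$.

For $d\in K$ and $f,g\in\mathrm{QSym}$, define elements of $K$ by
$$f\triangleright d=E(Z(f)d)=Z(f_{(1)})\,d\,SZ(f_{(2)}),$$
$$\sigma(f,g)=E(Z(f)Z(g))=Z(f_{(1)})Z(g_{(1)})\,SZ(f_{(2)}g_{(2)}).$$
The antipode axiom gives
$$cZ(f)\cdot dZ(g)=c\,(f_{(1)}\triangleright d)\,\sigma(f_{(2)},g_{(1)})\,Z(f_{(3)}g_{(2)}).$$
This is the multiplication of the crossed product $K\#_\sigma\mathrm{QSym}$.
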